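# An elementary proof of the Dang–Rivière theorem on Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang and Rivière proved that the Poincaré series of common perpendiculars on a negatively curved surface continues meromorphically to $\mathbb C$, and computed its value at $0$ in terms of Euler characteristics. We give a short self-contained proof. It quotes no result on Pollicott–Ruelle resonances and uses no pseudodifferential calculus, wavefront sets or Morse theory. The analysis rests on one estimate for a matrix of Fourier coefficients. The value at $0$ comes from the formulas of Stokes and Gauss–Bonnet.

## 1. The theorem

Let $X$ be a closed, connected, oriented $C^\infty$ Riemannian surface of curvature $K<0$, and let $M$ be its unit tangent bundle. Let each of $c_1,c_2$ be a point or a primitive oriented closed geodesic. Define a sign $\varepsilon_i$ and a loop $\lambda_i$ in $M$ as follows.

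* If $c_i$ is a point, $\varepsilon_i=1$ and $\lambda_i$ is the fibre over $c_i$, traversed counterclockwise.
* Otherwise $\varepsilon_i=-1$ and $\lambda_i(u)$ is the unit tangent $c_i'(u)$ rotated by $+\pi/2$.

An *arc* is a unit-speed geodesic of length $\ell>0$ with initial velocity on $\lambda_1$ and final velocity on $\lambda_2$. This is the normal used in [DR, §3]; choosing the opposite normal at both ends exchanges the roles of $c_1$ and $c_2$. Put
$$\mathcal N(s)=\sum_{\text{arcs}}e^{-s\ell}.$$
Two lifts of $c_1,c_2$ to the universal cover have at most one common perpendicular. So the number of arcs grows no faster than the volume of balls there, and the series converges for $\operatorname{Re}s>h_{\rm top}$.

If $c_i$ is a simple null-homologous curve, let $X_i\subset X$ be the compact surface with oriented boundary $c_i$. A point counts as simple and null-homologous, with $X_i=c_i$.

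**Theorem** ([DR, Theorems 1.1 and 1.2]).

**(A)** *For all $c_1,c_2$, the function $\mathcal N$ extends meromorphically to $\mathbb C$.*

**(B)** *Suppose $c_1,c_2$ are simple and null-homologous, and are disjoint if one of them is a point. Then $\mathcal N$ is holomorphic at $0$ and*
$$\mathcal N(0)=\varepsilon_1\left(\frac{\chi(X_1)\chi(X_2)}{\chi(X)}-\chi(X_1\cap X_2)+\frac12\chi(c_1\cap c_2)\right).\tag{1}$$
*In particular $\chi(X)\mathcal N(0)\in\mathbb Z$, since $\chi(X)$ is even.*

### Previous work

In constant curvature, continuation of such series goes back to Huber [H]. The general theorem is due to Dang and Rivière [DR]. Chaubet [C] treats surfaces with boundary by a wavefront-set version of their argument, and Guedes Bonthonneau, Lefeuvre and Weich [GLW] follow their strategy for Anosov representations. All proofs known to me in variable curvature rely on the microlocal theory of the resolvent of the flow.

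### What is new

The contribution is the proof. Each of the three main steps is replaced by a direct argument.

| Step | In [DR] | Here |
|---|---|---|
| Continuation | Anosov splitting and the microlocal resolvent theory of [FS, DZ1] | A strictly triangular matrix plus a Hilbert–Schmidt one |
| No pole at $0$ | The spectral projector at $0$, from [DZ2] | The same triangularity and conservation of the $L^2$ norm |
| Value at $0$ | Spanning surfaces from generic vector fields, and Morse's index formula | Stokes and Gauss–Bonnet |

The last step also gives a formula, (16), for self-intersecting geodesics. That case needs a separate construction in [DR, §7].

Several ideas are borrowed. Counting arcs as intersections, and viewing $\mathcal N(0)$ as a linking number, come from [DR]. Splitting a transfer operator along dyadic cones is due to Baladi and Tsujii [BT], and our space $\mathcal H_p$ is a rudimentary anisotropic space of that kind. Lemma 4 is a version of [DZ2, Lemma 2.3] with an elementary proof, and §6 adapts the cohomological argument of [DZ2, §3]. No result of these papers is assumed.

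Beyond basic surface geometry and Fourier series, we use the analytic Fredholm theorem, de Rham theory, and the Sobolev inequality on a surface.

## 2. Jacobi fields

Let $V,H,R$ be the standard orthonormal frame on $M$. Here $V$ generates the geodesic flow $\varphi^t$, $H$ is the horizontal field obtained by turning $V$ through $+\pi/2$, and $R$ rotates the fibres. We pull back functions and forms from $X$ to $M$ without change of notation. The dual coframe $\alpha,\beta,\psi$ satisfies $\alpha\wedge\beta=dA$ and [ST, §7.2]
$$d\alpha=\psi\wedge\beta,\qquad d\beta=\alpha\wedge\psi,\qquad d\psi=-K\,dA .$$
The flow preserves $\alpha$ and the volume form $\mu=\alpha\wedge\beta\wedge\psi$, which orients $M$. The velocity $\lambda_i'$ is $R$ for a point and $-H$ for a curve.

The map $d\varphi^t$ sends $J(0)H+J'(0)R$ to $J(t)H+J'(t)R$, where $J''=-KJ$. Since Wronskians are constant, a covector $\xi_0$ annihilating $V$ is transported by the flow as $\xi_t=J'(t)\beta-J(t)\psi$. For any covector put $Q(\xi)=-\xi(H)\xi(R)$. Then $Q_t:=Q(\xi_t)=JJ'$ satisfies
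$$Q_t'=J'^2-KJ^2\ \ge\ \kappa|\xi_t|^2\ \ge\ \kappa|Q_t|,\qquad \kappa=\min(1,\min|K|).\tag{2}$$

**Lemma 1.** *There is $\delta>0$ such that, whenever $\xi_0(V)=0$ and $t\ge1$:*

(a) *if $Q_0\ge0$, then $Q_t\ge2\delta|\xi_t|^2$ and $|\xi_t|^2\ge\delta e^{\kappa(t-1)}|\xi_0|^2$;*

(b) *if $Q_t\le\delta|\xi_t|^2$, then $|\xi_0|^2\ge\delta e^{\kappa(t-1)}|\xi_t|^2$.*

*Proof.* The norm $|\xi_t|$ changes by a bounded factor in unit time. So (2) gives $\delta>0$ with
$$Q_{t+1}-Q_t\ge2\delta\max(|\xi_t|^2,|\xi_{t+1}|^2)\quad\text{for all }t.$$
In case (a), the first claim follows from $Q_{t-1}\ge0$, and the second from $|\xi_t|^2\ge Q_t\ge e^{\kappa(t-1)}Q_1$. In case (b), we have $-Q_{t-1}\ge\delta|\xi_t|^2$ and $|\xi_0|^2\ge-Q_0\ge-e^{\kappa(t-1)}Q_{t-1}$. ∎

## 3. A triangular matrix

### Fourier coefficients and levels

Cover $M$ by finitely many charts $z_j:U_j\to(0,1)^3$, each with closed cones $C_j^+\cup C_j^-=\mathbb R^3$. We require that, throughout $U_j$ and for $k\neq0$, the covector $\xi=k\cdot dz_j$ has norm comparable to $|k|$ and satisfies
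$$k\in C_j^+\ \Rightarrow\ Q(\xi)>0,\qquad k\in C_j^-\ \Rightarrow\ Q(\xi)\le\delta|\xi|^2.\tag{3}$$
To arrange this, define the cones by $\pm(Q(\xi)-\frac\delta2|\xi|^2)\ge0$ at one point and shrink the chart around that point.

Let $\mu_j>0$ be the density of $\mu$ in the chart $z_j$. Choose real $\zeta_j\in C_c^\infty(U_j)$ with $\sum\zeta_j^2\mu_j=1$. For $a=(j,k)$ with $k\in\mathbb Z^3$, and a distribution $v$, put
$$e_a=\zeta_je^{2\pi ik\cdot z_j},\qquad v_a=\langle v,e_a\rangle_{L^2(\mu)},\qquad |a|=1+|k|.$$
Fourier series in each chart give
$$v=\sum v_ae_a,\qquad \|v\|_{L^2}^2=\sum|v_a|^2,\qquad \Big\|\sum x_ae_a\Big\|_{L^2}^2\le\sum|x_a|^2.\tag{4}$$
The third statement is dual to the second. The coefficients of a distribution grow at most polynomially. They *decay rapidly*, meaning faster than every power of $|a|$, exactly when it is smooth. We treat $1$-forms as $\mathbb C^3$-valued functions by means of the coframe.

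Define the *level* of $a=(j,k)$ to be $0$ if $k=0$, and otherwise
$$n(a)=\begin{cases}\ \ \,\lfloor\log_2|k|\rfloor& k\in C_j^+,\\ -\lfloor\log_2|k|\rfloor& k\notin C_j^+.\end{cases}$$
There are $O(8^{|n|})$ indices of level $n$.

We use repeated integration by parts in the following form. Let $\Phi_k$ be a smooth real phase depending linearly on $k$, and let $g\in C_c^\infty$. Suppose $\Phi_k$ has no critical point on $\operatorname{supp}g$ for $k\ne0$ in some closed cone. Then $\int ge^{2\pi i\Phi_k}=O(\|g\|_{C^N}|k|^{-N})$ in that cone, for every $N$.

### The flow raises levels

Fix $T\ge1$ so large that, for $t\ge T$, the expansion factors in Lemma 1 exceed $2$ when measured in the chart norms $|k|$. Fix $\rho\in C_c^\infty((T,T+1))$ with $\rho\ge0$ and $\int\rho=1$. On functions and on $1$-forms define
$$A_s=\int\rho(t)e^{-st}(\varphi^{-t})^*\,dt .$$
It acts on coefficients by the matrix $\langle A_se_a,e_b\rangle$. For $1$-forms the entries are $3\times3$ blocks.

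**Lemma 2.** *If $n(b)\le n(a)$, then for every $N$*
$$|\langle A_se_a,e_b\rangle|\le C_N(s)\,(|a|+|b|)^{-N}.$$
*Here $C_N(s)$ is locally bounded and tends to $0$ as $s\to+\infty$ along the real axis. The same holds if the cutoff in $e_b$ is replaced by any other test function in its chart.*

*Proof.* Write $a=(j,k)$ and $b=(j',k')$. The entry is an integral over $(t,x)$ with phase
$$k\cdot z_j(x)-k'\cdot z_{j'}(\varphi^tx).$$
Its amplitude is $e^{-st}$ times a fixed test function. At a critical point, $k\cdot dz_j$ annihilates $V$ and is transported to $k'\cdot dz_{j'}$. By Lemma 1 and (3), this is impossible for nonzero $(k,k')$ in the closed cone
$$\{k\in C_j^+,\ k'\in C_{j'}^-\}\ \cup\ \{k\in C_j^+,\ |k'|\le2|k|\}\ \cup\ \{k'\in C_{j'}^-,\ |k|\le2|k'|\}.$$
This cone contains all but finitely many of the pairs with $n(b)\le n(a)$. Integrate by parts. ∎

Lemma 2 has two consequences. For the first, let $\mathcal H_p$ be the space of distributional $1$-forms with
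$$\|v\|_p^2=\sum_a4^{-pn(a)}|v_a|^2<\infty .$$
By (4), it embeds continuously in distributions and is a closed subspace of the corresponding weighted $\ell^2$ space.

**Lemma 3.** *Fix a half-plane $\operatorname{Re}s>-L$. For all large $p$, the operator $(1-A_s)^{-1}$ on $\mathcal H_p$ is meromorphic in this half-plane. It equals $\sum_{n\ge0}A_s^n$ for large real $s$.*

*Proof.* Split the matrix of $A_s$ as $B_s+E_s$, where $B_s$ consists of the entries with $n(b)>n(a)$. By Lemma 2, $E_s$ is Hilbert–Schmidt on the weighted $\ell^2$ space.

Consider the entries with $n(b)-n(a)=d$. They send distinct levels to distinct levels, so by (4) they form an operator of unweighted norm at most $\|A_s\|_{L^2}$. The weights multiply this norm by $2^{-pd}$. Summing over $d\ge1$ gives
$$\|B_s\|\le\frac{\|A_s\|_{L^2}}{2^p-1},$$
which is less than $\frac12$ on the half-plane if $p$ is large.

Both parts are holomorphic, being locally bounded with holomorphic entries. Both tend to $0$ in norm as $s\to+\infty$. Compose them with the orthogonal projection onto $\mathcal H_p$, and apply the analytic Fredholm theorem to
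$$1-A_s=(1-B_s)\big(1-(1-B_s)^{-1}E_s\big).\qquad∎$$

**Lemma 4.** *Let $w$ be a scalar distribution whose coefficients of negative level decay rapidly. Suppose $q=Vw$ is smooth and $\langle w,q\rangle=0$. Then $w$ is smooth.*

*Proof.* For $n\ge1$ write $w=w^-+w^+$, where $w^+=\sum_{n(a)\ge n}w_ae_a$. Then $w^-$ is smooth. Let $o_n$ denote any quantity that is $O(2^{-Nn})$ for every $N$.

The function
$$W(t)=w-w^+\circ\varphi^{-t}=w^-\circ\varphi^{-t}+\int_0^tq\circ\varphi^{-t'}dt'$$
is smooth and satisfies $W'=q-VW$. Since $V$ is skew-symmetric and $\langle w,q\rangle=0$,
$$\tfrac{d}{dt}\|W\|_{L^2}^2=2\operatorname{Re}\langle W,q\rangle=-2\operatorname{Re}\langle w^+,q\circ\varphi^t\rangle=o_n$$
uniformly for $0\le t\le T+1$. The last step holds because $q$ is smooth and $w^+$ involves only $|a|\ge2^n$. Averaging $W$ against $\rho$ and using convexity and (4), we get
$$\|w-A_0w^+\|_{L^2}^2\le\|w^-\|_{L^2}^2+o_n\le\sum_{n(a)<n}|w_a|^2+o_n .$$
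On the other hand, keeping only the coefficients of level at most $n$ gives
$$\|w-A_0w^+\|_{L^2}^2\ge\sum_{n(b)\le n}|w_b|^2-2\sum_{n(b)\le n\le n(a)}|w_a||w_b||\langle A_0e_a,e_b\rangle| .$$
The last sum is $o_n$ by Lemma 2. Comparing the two bounds, $\sum_{n(a)=n}|w_a|^2=o_n$. So all coefficients of $w$ decay rapidly. ∎

## 4. Meromorphic continuation

### Arcs as intersections

For small $y\in\mathbb R^3$, let $\lambda^y$ be the image of $\lambda_2$ under the time-one map of $y_1V+y_2H+y_3R$. Fix a small $\tau>0$, less than the length of every arc. Put $y_\tau=(-\tau,0,0)$. The loop $\Lambda=\lambda^{y_\tau}=\varphi^{-\tau}\lambda_2$ is disjoint from $\lambda_1$.

Let $P_r$ be a smooth probability measure supported within distance $r$ of $y_\tau$. Define a $2$-form $\omega_r$, Poincaré dual to $\Lambda$, by
$$\int_Mv\wedge\omega_r=\int\Big(\int_{\lambda^y}v\Big)dP_r(y)\qquad\text{for all smooth 1-forms }v.\tag{5}$$
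Up to sign, $\omega_r$ is the integral of $dP_r$ along the fibres of the submersion $(y,u)\mapsto\lambda^y(u)$. So it is smooth, and (5) extends to bounded measurable $v$. It is closed, since (5) vanishes for exact $v$.

Let $G:\Sigma\to M$ be a smooth map from a compact oriented surface, transverse to $\Lambda$, with $G(\partial\Sigma)\cap\Lambda=\emptyset$. For smooth $g$ we have the usual intersection formula
$$\lim_{r\to0}\int_\Sigma g\,G^*\omega_r=\sum_{G(x)\in\Lambda}g(x)\operatorname{sign}\mu(\partial_1G,\partial_2G,\Lambda').\tag{6}$$
Indeed, fibre integration commutes with pull-back, so the integral is the $P_r$-average of the same sum for $\lambda^y$. By transversality that sum is continuous at $y_\tau$.

Let $F(t,u)=\varphi^t\lambda_1(u)$ on the cylinder $[0,\infty)\times S^1$, oriented by $dt\wedge du$. For a weight $g(t)$, define a distributional $1$-form $S_s[g]$ by
$$\int_MS_s[g]\wedge\omega=\int g(t)e^{-st}F^*\omega .$$
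Also put $I(v)=\lim_{r\to0}\int_Mv\wedge\omega_r$ whenever the limit exists.

The intersections of $F$ with $\Lambda$ correspond to the arcs, with $t=\ell-\tau$. We have $d\varphi^\ell\lambda_1'=\varepsilon_1(J(\ell)H+J'(\ell)R)$, where $(J(0),J'(0))$ is $(0,1)$ or $(1,0)$. Both $J(\ell)$ and $J'(\ell)$ are positive because $K<0$. The determinant in (6) is $\varepsilon_1J(\ell)$ if $\lambda_2'=R$, and $\varepsilon_1J'(\ell)$ if $\lambda_2'=-H$. So all intersections are transverse with sign $\varepsilon_1$, and
$$I(S_s[g])=\varepsilon_1\sum_{\text{arcs}}g(\ell-\tau)e^{-s(\ell-\tau)},\qquad g\in C_c^\infty([0,\infty)).\tag{7}$$

**Lemma 5.** *Let $p\ge2$. For $g\in C_c^\infty((1,\infty))$, the map $s\mapsto S_s[g]$ is entire with values in $\mathcal H_p$. The functional $I$ is defined and bounded on $\mathcal H_p$.*

*Proof.* The coefficients of $S_s[g]$ are bounded, and are integrals with phase $-k\cdot z_j(F(t,u))$. At a critical point, $k\cdot dz_j$ is the transport of a covector annihilating $V$ and $\lambda_1'$. That covector has $Q=0$, so $k\notin C_j^-$ for $k\neq0$, by Lemma 1(a) and (3). Hence the coefficients of negative level decay rapidly, locally uniformly in $s$. Since $4^p>8$, the first claim follows.

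If $0\ne k\in C_j^+$, then by (3) the covector $k\cdot dz_j$ vanishes on neither $H$ nor $R$. So the phase $k\cdot z_j(\lambda^y(u))$ is non-stationary on the support of $\zeta_j$, uniformly for small $y$. Thus $|\int_{\lambda^y}v_ae_a|\le\gamma_a|v_a|$, where $\gamma_a$ is bounded and decays rapidly on positive levels. In particular $\sum4^{pn(a)}\gamma_a^2<\infty$. For $v\in\mathcal H_p$, apply (5) to each term of $v=\sum v_ae_a$. Cauchy–Schwarz and dominated convergence give $I(v)=\sum_a\int_\Lambda v_ae_a=O(\|v\|_p)$. ∎

### Proof of (A)

Put $\Theta(t)=\int_{-\infty}^t\rho$ and $\sigma=\Theta-\rho*\Theta$. Then $0\le\sigma\in C_c^\infty((1,\infty))$, and $\sum_{n\ge0}\rho^{*n}*\sigma=\Theta$ by telescoping. Define
$$v(s)=S_s[1-\Theta]+(1-A_s)^{-1}S_s[\sigma].\tag{8}$$
By (7) and Lemmas 3 and 5, both $v(s)$ and $I(v(s))$ are meromorphic on any given half-plane $\operatorname{Re}s>-L$, once $p$ is large.

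The definitions give $A_sS_s[g]=S_s[\rho*g]$. For large real $s$, expand (8) in its Neumann series and apply (7) term by term. Since $|dF|$ grows at most exponentially in $t$, dominated convergence yields
$$v(s)=S_s[1],\qquad I(v(s))=\varepsilon_1e^{s\tau}\mathcal N(s).\tag{9}$$
This proves (A). It also shows that the distribution $v(s)$ is independent of $p$ and is real for real $s$. ∎

## 5. Stokes' formula

From now on $c_1$ and $c_2$ are null-homologous.

**On the cylinder $F$.** We have $F^*(\beta\wedge\psi)=0$ and $F^*\alpha=dt$. The first identity, and Stokes' formula applied to $e^{-st}F^*\eta$, give
$$\iota_Vv(s)=0,\qquad \int_Mv(s)\wedge(d\eta-s\,\alpha\wedge\eta)=-\int_{\lambda_1}\eta\tag{10}$$
for every smooth $1$-form $\eta$ on $M$. These hold for large real $s$ by (9), and hence for all $s$ by continuation.

**On $M$.** Let $m(x)$ be the integral of $\eta$ over the fibre at $x\in X$. Let $\nu$ be any smooth $1$-form on $X$. Integrating $d(\eta\wedge\nu)$ and $d(\eta\wedge\psi)=\psi\wedge d\eta+K\eta\wedge dA$ over $M$ gives
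$$\int_Xm\,d\nu=\int_M\nu\wedge d\eta,\qquad \int_XKm\,dA=-\int_M\psi\wedge d\eta.\tag{11}$$

If $c_i$ is a curve, it bounds a linear combination of the components of $X\setminus c_i$. Let $f_i$ be the multiplicity function of this chain, shifted by a constant so that $\int Kf_i\,dA=0$. For a simple curve, Gauss–Bonnet gives
$$f_i=\mathbf 1_{X_i}-\chi(X_i)/\chi(X).$$
If $c_i$ is a point, define $f_i$ by this same formula. In both cases
$$\int_Xf_i\,d\nu=\int_{\lambda_i}\nu,\qquad\int_XKf_i\,dA=-\int_{\lambda_i}\psi.\tag{12}$$

**Over a curve $c_i$.** Let $G(u,\theta)$ be $\lambda_i(u)$ rotated through $\theta\in[0,2\pi]$, and orient this cylinder by $du\wedge d\theta$. Since $c_i$ is a geodesic, $G^*\psi=d\theta$. Stokes' formula, first on $M$ and then on the cylinder, gives
$$\int_Mf_i\,d(\eta\wedge\psi)=\int G^*\eta\wedge d\theta,\qquad \int d\big((\pi-\theta)G^*\eta\big)=2\pi\int_{\lambda_i}\eta .$$
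Combining the two,
$$2\pi\int_{\lambda_i}\eta=\int_Mf_i\,\psi\wedge d\eta+\int_XKf_i\,m\,dA+\int(\pi-\theta)\,G^*d\eta.\tag{13}$$

If $\eta$ is closed, the first identity in (11) shows that $m$ is constant, and the second that $m=0$. Together with (13), this gives, for points and curves alike,
$$\int_{\lambda_i}h=0\quad\text{for every smooth closed 1-form }h\text{ on }M.\tag{14}$$

## 6. There is no pole at zero

Suppose the second term of (8) has a pole at $0$, with leading coefficient $v\ne0$. Then $v$ is real, lies in $\mathcal H_p$ for all large $p$, and satisfies $A_0v=v$.

The leading terms of (10) give $\iota_Vv=0$ and $dv=0$. By de Rham's theorem for currents,
$$v=h+dw$$
with $h$ a smooth real closed form and $w$ a real distribution. We check the hypotheses of Lemma 4 for $w$.

*The conditions on $Vw$.* The function $Vw=-h(V)$ is smooth. By (10) with $\eta=h$, and (14), the integral $\int v(s)\wedge\alpha\wedge h$ vanishes identically in $s$. Therefore
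$$0=\int v\wedge\alpha\wedge h=\int dw\wedge\alpha\wedge h=-\int w\,d\alpha\wedge h=\int w\,h(V)\,\mu=-\langle w,Vw\rangle .$$

*Decay on negative levels.* The coefficients $v_a$ of negative level decay rapidly, because $p$ is arbitrarily large. Let $\zeta\in C_c^\infty(U_j)$, and let $b=(j,k)$ have negative level. Since $v=A_0v$,
$$\langle v,\zeta e^{2\pi ik\cdot z_j}\rangle=\sum_a\langle A_0e_a,\zeta e^{2\pi ik\cdot z_j}\rangle\,v_a .$$
This decays rapidly in $k$. Indeed, Lemma 2 handles the terms with $n(a)\ge n(b)$. In the other terms the matrix entries are bounded, $|a|\ge|b|$, and $v_a$ decays rapidly.

Since $dw=v-h$, the Fourier coefficients $\widehat{\zeta\nabla w}(k)$ in the chart $z_j$ decay rapidly outside $C_j^+$, for every $\zeta$. Now
$$2\pi ik\,\widehat{\zeta w}(k)=\widehat{\zeta\nabla w}(k)+\widehat{w\nabla\zeta}(k).$$
So a bound $\widehat{\zeta w}(k)=O(|k|^N)$ outside $C_j^+$, valid for all $\zeta$, improves to $O(|k|^{N-1})$. Some such bound holds because $w$ has finite order. By induction, the coefficients of $w$ of negative level decay rapidly.

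Lemma 4 now shows that $w$, and hence $v$, is smooth. As $dv=0$ and $\iota_Vv=0$, the form $v$ is invariant under the flow. Then (2) gives $V(Q(v))\ge\kappa|v|^2$. Integrating over $M$ yields $v=0$, a contradiction.

So $v(s)$ and $\mathcal N(s)$ are holomorphic at $0$.

## 7. The value at zero

By (5) and (14), $\int h\wedge\omega_r=0$ for every closed $h$. By Poincaré duality, $\omega_r=d\eta_r$ for a smooth $1$-form $\eta_r$. Setting $s=0$ in the second identities of (9) and (10) gives
$$\mathcal N(0)=-\varepsilon_1\lim_{r\to0}\int_{\lambda_1}\eta_r.\tag{15}$$
This holds for every small $\tau$. We now let $\tau\to0$. We take $r=r(\tau)\le\tau$ so small that the errors in (15), and in the one use of (6) below, tend to $0$.

Let $m$ be the fibre integral of $\eta_r$. We claim that *$m\to f_2$ weakly in $L^2(X)$ and pointwise off $c_2$.*

By (5), (11) and (12), $\int m\,\Omega\to\int f_2\,\Omega$ for $\Omega=d\nu$ and for $\Omega=K\,dA$. These span the smooth $2$-forms on $X$, because $\int K\,dA\neq0$. So $m\to f_2$ as distributions. By (5) and (11), $dm$ is bounded in $L^1$ and supported in a shrinking neighbourhood of $c_2$. The first property bounds $m$ in $L^2$, by the Sobolev inequality $\|m-\operatorname{mean}m\|_{L^2}\le C\|dm\|_{L^1}$. The second makes $m$ eventually constant on a fixed disc around any given point off $c_2$. The claim follows.

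**Case 1: $c_1$ is a point not on $c_2$.** By (15),
$$\mathcal N(0)=-\lim m(c_1)=-f_2(c_1)=\frac{\chi(X_2)}{\chi(X)}-\mathbf 1_{X_2}(c_1).$$
This is (1).

**Case 2: $c_1$ is a curve and $c_2$ is a point not on it.** Apply (13) with $i=1$ and $\eta=\eta_r$. The three terms on the right tend to $2\pi f_1(c_2)$, to $\int Kf_1f_2\,dA=0$, and to $0$. So
$$\mathcal N(0)=f_1(c_2)=\mathbf 1_{X_1}(c_2)-\frac{\chi(X_1)}{\chi(X)},$$
which is (1).

**Case 3: both are curves.** Apply (13) in the same way. The first term tends to $0$ by (5), because $f_1$ is bounded and $\psi(\lambda_2')=0$. The second tends to $\int Kf_1f_2\,dA$.

For the third term we use (6). The loop $\Lambda$ projects to the curve parallel to $c_2$ at distance $\tau$. Where $c_1$ and $c_2$ are tangent they locally coincide, and there this parallel curve misses $c_1$. So, for small $\tau$, the intersections of $G$ with $\Lambda$ are transverse and correspond to the transverse crossings of $c_1$ and $c_2$.

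At a crossing, $\theta$ tends to the oriented angle from $c_1'$ to $c_2'$. The determinant in (6) tends to
$$\mu(\partial_uG,R,\lambda_2')=-dA(c_1',c_2')=-\sin\theta .$$
The crossing therefore contributes $-|\pi-\theta|=\angle-\pi$, where $\angle\in(0,\pi)$ is the unoriented angle between $c_1'$ and $c_2'$. We conclude that
$$2\pi\,\mathcal N(0)=\int_XKf_1f_2\,dA+\sum_{\text{crossings}}(\angle-\pi).\tag{16}$$
This holds for all null-homologous closed geodesics, simple or not, with crossings counted as pairs of parameters.

If the curves are simple, then
$$\int_XKf_1f_2\,dA=\int_{X_1\cap X_2}K\,dA-2\pi\,\frac{\chi(X_1)\chi(X_2)}{\chi(X)} .$$
The region $X_1\cap X_2$ has geodesic sides and one corner at each crossing, with exterior angle $\angle$. By Gauss–Bonnet,
$$\int_{X_1\cap X_2}K\,dA+\sum\angle=2\pi\chi(X_1\cap X_2).$$
The number of crossings is $\chi(c_1\cap c_2)$. These last two statements also hold when $c_1$ and $c_2$ have the same image: there are no crossings, and $X_1\cap X_2$ is either $X_1$ or a circle. Substituting in (16),
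$$\mathcal N(0)=-\frac{\chi(X_1)\chi(X_2)}{\chi(X)}+\chi(X_1\cap X_2)-\frac12\chi(c_1\cap c_2).$$
This is (1), and the proof of (B) is complete. ∎

## References

[BT] V. Baladi and M. Tsujii, *Dynamical determinants and spectrum for hyperbolic diffeomorphisms*, Contemp. Math. 469 (2008), 29–68.

[C] Y. Chaubet, *Poincaré series for surfaces with boundary*, Nonlinearity 35 (2022), 5993.

[DR] N. V. Dang and G. Rivière, *Poincaré series and linking of Legendrian knots*, Duke Math. J. 173 (2024), 1–74; arXiv:2005.13235.

[DZ1] S. Dyatlov and M. Zworski, *Dynamical zeta functions for Anosov flows via microlocal analysis*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 543–577.

[DZ2] S. Dyatlov and M. Zworski, *Ruelle zeta function at zero for surfaces*, Invent. Math. 210 (2017), 211–229.

[FS] F. Faure and J. Sjöstrand, *Upper bound on the density of Ruelle resonances for Anosov flows*, Comm. Math. Phys. 308 (2011), 325–364.

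[GLW] Y. Guedes Bonthonneau, T. Lefeuvre and T. Weich, *The spectrum of Anosov representations*, arXiv:2603.24519.

[H] H. Huber, *Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen*, Math. Ann. 138 (1959), 1–26.

[ST] I. M. Singer and J. A. Thorpe, *Lecture Notes on Elementary Topology and Geometry*, Springer, 1976.
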